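\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\vol}{vol}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ii}{\mathbf{i}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title[Killing vector fields of constant length]
{A short proof of Nikonorov's theorem on Killing vector fields of constant length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
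Yu.\,G.~Nikonorov showed that a Killing field of constant length on a compact
homogeneous Riemannian manifold imposes an alternative on each simple ideal in which
it has a nonzero component. Either the whole ideal consists of fields of constant
length, or the component defines a classical Hermitian symmetric pair. We give a
short proof, based on the top eigenspace of the adjoint operator and on one invariant
polynomial of degree four.

\vspace{2mm}
\noindent Key words and phrases: Hermitian symmetric pairs, homogeneous Riemannian
manifolds, invariant polynomials, Killing vector fields of constant length.
\end{abstract}

\maketitle

\section*{Introduction and the main results}

A Killing field $Z$ on a Riemannian manifold $(M,g)$ has {\it constant length} if the
function $g(Z,Z)$ is constant. Such fields are the infinitesimal counterpart of
Clifford--Wolf translations, that is, of isometries with constant displacement.
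V.\,N.~Berestovskii and Yu.\,G.~Nikonorov developed their general theory
\cite{BN2008} and used it to classify simply connected Clifford--Wolf homogeneous
manifolds \cite{BN2009}. Normal homogeneous spaces of simple groups are treated in
\cite{XW,WPX}. More recently, fields of constant length have been used to construct
counterexamples to Wolf's homogeneity conjecture \cite{XD,Ng}.

For an arbitrary invariant metric on a compact homogeneous space, the basic structure
theorems are due to Nikonorov \cite{N2015}. Our purpose is to simplify the proof of
the central one, theorem~\ref{t2} below. The two accompanying theorems are proved as
well. All three keep their numbers from \cite{N2015}.

Throughout, $(M,g)$ is a compact connected Riemannian manifold and $G$ is a compact
transitive group of its isometries. Passing to the identity component, we assume that
$G$ is connected. We regard its Lie algebra $\fg$ as an algebra of Killing fields and
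write
\begin{equation}\label{dec}
\fg=\fc\oplus\fg_1\oplus\cdots\oplus\fg_k,
\end{equation}
with center $\fc$ and simple ideals $\fg_i$. The components of $Z\in\fg$ are denoted
by $Z_0\in\fc$ and $Z_i\in\fg_i$. An equality such as $g(\fg_i,\fg_j)=0$ is always
meant to hold at all points of $M$.

\begin{theorem}\label{t1}
Suppose that $Z=Z_0+Z_1+\cdots+Z_l$, where $1\le l\le k$ and $Z_1,\dots,Z_l$ are
nonzero. Then $Z$ has constant length if and only if both conditions below are
satisfied:

{\rm 1)} $g(\fg_i,\fg_j)=0$ for $1\le i<j\le l$;

{\rm 2)} each of the fields $Z_0+Z_1,\dots,Z_0+Z_l$ has constant length.
\end{theorem}

It is therefore enough to understand fields with a single noncentral component.

\begin{theorem}\label{t2}
Suppose that $Z=Z_0+Z_1$ has constant length and $Z_1\ne0$. Denote by $\fk$ the
centralizer of $Z_1$ in $\fg_1$. Then either all fields in $\fg_1$ have constant
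length, or the center of $\fk$ is $\mathbb{R}Z_1$ and $(\fg_1,\fk)$ is isomorphic to
one of the irreducible Hermitian symmetric pairs

{\rm 1)} $(su(p+q),\, su(p)\oplus su(q)\oplus \mathbb{R})$, $p\geq q \geq 1$;

{\rm 2)} $(so(2n),\,su(n)\oplus \mathbb{R})$, $n\geq 5$;

{\rm 3)} $(so(p+2),\, so(p)\oplus \mathbb{R})$, $p \geq 5$;

{\rm 4)} $(sp(n),\,su(n)\oplus \mathbb{R})$, $n\geq 2$.
\end{theorem}

An element of a compact Lie algebra is {\it regular} if its centralizer is abelian.

\begin{corollary}\label{c1}
In theorem \ref{t2}, the first alternative holds whenever $Z_1$ is regular in $\fg_1$.
\end{corollary}

\begin{theorem}\label{t3}
Suppose that a regular element $Z$ of $\fg$ has constant length, and put
$\fg'=\fg_1\oplus\cdots\oplus\fg_k$. Then

{\rm 1)} $g(\fg_i,\fg_j)=0$ for $i\ne j$;

{\rm 2)} $g(Z_0,\fg')=0$;

{\rm 3)} all fields in $\fg'$ have constant length.

\noindent For simply connected $M$ one has in addition $Z_0=0$, and $(M,g)$ is
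isometric to $(G_1,\mu_1)\times\cdots\times(G_k,\mu_k)$. Here $G_i$ is the compact
simply connected group with Lie algebra $\fg_i$, and the metric $\mu_i$ is
bi-invariant.
\end{theorem}

Nikonorov later found a shorter proof of theorem~\ref{t1}
\cite[theorem 2 and remark 1]{N2019}, and we follow it. For theorem~\ref{t2} we know
of no proof other than the original one. That proof splits the complement of $\fk$
into irreducible $\fk$-modules, studies their brackets through a series of auxiliary
subspaces and ideals, and then applies the Weyl group. This leaves the Hermitian
pairs. Among these, $e_6$ and $e_7$ are removed by a further set of identities for
root vectors and two separate computations in coordinates.

Our proof consists of two steps.

In the first (proposition~\ref{p1}), we pair all fields with the top eigenspace of
$\ad Z$. If $\ad Z$ has an intermediate eigenvalue, then four differentiations show
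that these inner products are constant, and the simplicity of $\fg_1$ does the rest.
This step uses no irreducible modules, roots or Weyl group.

In the second (proposition~\ref{p2}), we measure the failure of $Z_0+X$ to have the
same length as $Z$ by an invariant polynomial of degree at most four in $X$. On $e_6$
and $e_7$ such a polynomial is constant on spheres. It vanishes at $Z_1$, so it
vanishes on the whole sphere through $Z_1$.

Several ingredients are borrowed. The method of differentiating orthogonality
relations along Killing fields comes from \cite{N2015}, where section 5 contains
real forms of our relations \eqref{r1}--\eqref{r3}; see also \cite[section 2]{N2019}.
The standard ideal $\fp+[\fp,\fp]$ is also used in \cite{N2015}, as is the description
of Hermitian pairs by the highest root \cite{W64}. The absence of primitive invariants
of degrees three and four on exceptional algebras is classical (see \cite{Bou,Ok}); we
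include a short proof of the case needed. Squaring a quadratic equation in order to
use this fact resembles B.~Venkov's proof that strongly perfect lattices are perfect
\cite{V}. The proofs below rely only on standard facts about compact Lie groups and on
the tables of root systems in \cite{Bou}.

Section \ref{s1} gives examples, and sections \ref{s2} and \ref{s3} contain three
lemmas. Theorem~\ref{t1} and the first step occupy section \ref{s4}. In section
\ref{s5} we carry out the second step and deduce theorems \ref{t2} and \ref{t3}.
Section \ref{s6} points to the questions that remain.

\section{Examples}\label{s1}

These examples illustrate theorem~\ref{t2} and are not used in the proofs. Its first
alternative occurs for a compact simple group with a bi-invariant metric, acting on
itself by left translations.

\begin{example}[{see \cite[section 1]{N2015}}]
Let $U(p+q)$, $SO(2n)$ or $Sp(n)$ act on the unit sphere of its standard
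representation. A matrix $Z\in\fg$ with $Z^2=-\Id$ defines a Killing field of unit
length. This gives the pairs 1), 2) and 4).
\end{example}

\begin{example}\label{ex2}
For the pair 3) one can use a left-invariant metric, in the spirit of \cite{XD,Ng}.
Let $M=G=SO(p+2)$, $p\ge5$, with the left-invariant metric defined by the positive
definite form
$$
Q(X)=\sum_{i<j}x_{ij}^2+(x_{12}x_{34}-x_{13}x_{24}+x_{14}x_{23}),
\qquad X=(x_{ij})\in so(p+2).
$$
The Killing field $X$ has squared length $Q(a^{-1}Xa)$ at $a\in M$. The expression in
parentheses vanishes on matrices of rank two by the Pl\"ucker relation, so
$Z=e_1\wedge e_2$ has unit length. On the other hand, $Q$ takes the values $3$ and $1$
on the conjugate matrices $e_1\wedge e_2\pm e_3\wedge e_4$, so the first alternative
fails. Thus the pair 3) is needed for every $p\ge5$; compare
\cite[question 3]{N2015}.
\end{example}

\section{Preliminaries on Killing fields}\label{s2}

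We identify $U\in\fg$ with the field $x\mapsto\frac{d}{dt}\exp(-tU)(x)|_{t=0}$. With
this sign, the bracket of $\fg$ is the bracket of vector fields, and $\Ad(a)$ is the
push-forward by the isometry $a\in G$. Hence
\begin{gather}
g_{a(x)}\bigl(\Ad(a)X,\Ad(a)Y\bigr)=g_x(X,Y),\label{inv}\\
U\cdot g(X,Y)=g([U,X],Y)+g(X,[U,Y])\label{der}
\end{gather}
for $U,X,Y\in\fg$ and $x\in M$. We extend $g$ complex bilinearly, so that \eqref{der}
holds for complex Killing fields too.

Since $G$ is transitive and $M$ is connected, a smooth function is constant exactly
when $\fg$ annihilates it. In particular, \eqref{der} shows that every $Z_0\in\fc$ has
constant length.

Put $\fs=\fg_1\otimes\mathbb{C}$. This complex Lie algebra is simple, because $\fg_1$
is compact and simple.

\begin{lemma}\label{l1}
{\rm 1)} Let $V\in\fg$ commute with $\fg_i$. If $g(X,V)=0$ for one nonzero
$X\in\fg_i$, then $g(\fg_i,V)=0$.

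{\rm 2)} Suppose that for one nonzero $E\in\fs$ all the functions $g(E,Y)$,
$Y\in\fs$, are constant. Then all fields in $\fg_1$ have constant length.
\end{lemma}

\begin{proof}
In 1), formula \eqref{der} gives $g([U,X],V)=0$ for $U\in\fg_i$. In 2), it gives
$g([U,E],Y)=-g(E,[U,Y])$ for $U,Y\in\fs$, and the right side is constant. So in each
case the elements with the stated property form a nonzero ideal of a simple algebra.
\end{proof}

\section{Two algebraic lemmas}\label{s3}

Let $Z=Z_0+Z_1$ with $Z_1\ne0$. The operator $\ad Z$ is diagonalizable on $\fs$ with
purely imaginary eigenvalues. Thus
$$
\fs=\bigoplus_{\lambda\in\mathbb{R}}\fs_\lambda,\qquad
\fs_\lambda=\{X\in\fs\,|\,[Z,X]=\ii\lambda X\},\qquad
[\fs_\lambda,\fs_\mu]\subset\fs_{\lambda+\mu},
$$
and complex conjugation interchanges $\fs_\lambda$ and $\fs_{-\lambda}$. Let $d>0$ be
the largest number with $\fs_d\ne0$, and collect the intermediate eigenspaces in
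$$
\fp=\bigoplus_{0<|\lambda|<d}\fs_\lambda .
$$

\begin{lemma}\label{l2}
If $\fp\ne0$, then $\fs=\fp+[\fp,\fp]$. In particular,
$\fs_0=\sum_{0<\lambda<d}[\fs_\lambda,\fs_{-\lambda}]$.
\end{lemma}

\begin{proof}
Put $\fh=\fs_{-d}\oplus\fs_0\oplus\fs_d$. Then $\fh$ is the sum of the $\fs_\lambda$
with $\lambda\in d\mathbb{Z}$, and $\fp$ is the sum of all the others. Hence
$[\fh,\fp]\subset\fp$, and $\fp+[\fp,\fp]$ is $\ad(\fh)$-invariant by the Jacobi
identity. It is also $\ad(\fp)$-invariant, since it contains
$[\fp,\fs]=[\fp,\fh]+[\fp,\fp]$. So it is a nonzero ideal and equals $\fs$. For the
last assertion, take the components of degree zero.
\end{proof}

Fix an invariant inner product $\langle\cdot,\cdot\rangle$ on $\fg_1$, with norm
$|\cdot|$. We use it to view roots as vectors of a Cartan subalgebra
$\ft\subset\fg_1$.

\begin{lemma}\label{l3}
Let $\fg_1$ be $su(2)$, $e_6$ or $e_7$. If a real polynomial $F$ on $\fg_1$ has degree
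at most four and is invariant under inner automorphisms, then $F(X)$ depends only
on $|X|$.
\end{lemma}

\begin{proof}
For $su(2)$ the spheres are adjoint orbits. Let $\fg_1$ be $e_6$ or $e_7$. Every orbit
meets $\ft$, so it is enough to consider $f=F|_{\ft}$, which is invariant under the
Weyl group $W$.

Let $\alpha$ be the highest root, and write $H\in\ft$ as $H=t\alpha+H'$ with
$H'\perp\alpha$. The reflection in $\alpha^\perp$ shows that $f$ is even in $t$, so
$$
f(H)=f_0(H')+t^2f_1(H')+ct^4,\qquad \deg f_1\le2 .
$$
By the extended Dynkin diagram, $\alpha$ is orthogonal to all simple roots but one,
and these roots form a connected diagram ($A_5$ for $e_6$, $D_6$ for $e_7$). The group
generated by their reflections therefore acts irreducibly on $\alpha^\perp$. It
preserves $f_1$, whence $f_1(H')=c_0+c_1|H'|^2$. Consequently the derivative of $f$ in
the direction $\alpha$ has the form
$$
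\partial_\alpha f(H)=\langle\alpha,H\rangle\bigl(A+B|H|^2\bigr)
+C\langle\alpha,H\rangle^3
$$
with constants $A,B,C$.

Put $h=f-\frac A2|H|^2-\frac B4|H|^4$. Since $h$ is $W$-invariant and $W$ is transitive
on the roots, we get $\partial_\beta h(H)=C\langle\beta,H\rangle^3$ for every root
$\beta$. Choose roots $\beta,\gamma$ whose sum is a root. The equality
$\partial_{\beta+\gamma}h=\partial_\beta h+\partial_\gamma h$ forces $C=0$. The roots
span $\ft$, so $h$ is constant.
\end{proof}

\section{Reduction to the Hermitian case}\label{s4}

\begin{proof}[Proof of theorem \ref{t1}]
Let $Z$ have constant length, and let $1\le i<j\le l$. Choose $U\in\fg_i$ and
$V\in\fg_j$ with $[U,Z_i]\ne0$ and $[V,Z_j]\ne0$. By \eqref{der},
$$
0=V\cdot\bigl(U\cdot g(Z,Z)\bigr)=2g([U,Z_i],[V,Z_j]).
$$
Two applications of part 1) of lemma~\ref{l1} give $g(\fg_i,\fg_j)=0$.

It remains to show that, under condition 1), constancy of $g(Z,Z)$ is equivalent to
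condition 2). For $U\in\fg_i$, $i\le l$, condition 1) gives
$$
U\cdot g(Z,Z)=2g([U,Z_i],Z_0+Z_i)=U\cdot g(Z_0+Z_i,Z_0+Z_i).
$$
Moreover, $g(Z,Z)$ is annihilated by $\fc$ and by the $\fg_j$ with $j>l$, while
$g(Z_0+Z_i,Z_0+Z_i)$ is annihilated by all summands of \eqref{dec} other than $\fg_i$.
The equivalence follows.
\end{proof}

We turn to theorem~\ref{t2}, with the notation of section \ref{s3}.

\begin{prop}\label{p1}
If $Z=Z_0+Z_1$ has constant length and $\fp\ne0$, then all fields in $\fg_1$ have
constant length.
\end{prop}

\begin{proof}
Fix a nonzero $E\in\fs_d$. We apply \eqref{der} four times, each time along a field
$X\in\fs_\lambda$.

First, $0=X\cdot g(Z,Z)=-2\ii\lambda\,g(X,Z)$, so
\begin{equation}\label{r1}
g(\fs_\lambda,Z)=0\qquad\text{for }\lambda\ne0 .
\end{equation}

Second, $0=X\cdot g(Z,E)=-\ii\lambda\,g(X,E)+g(Z,[X,E])$. If $\lambda\ne-d$, the last
term vanishes by \eqref{r1}. Hence
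\begin{equation}\label{r2}
g(\fs_\lambda,E)=0\qquad\text{for }\lambda\ne0,-d .
\end{equation}

Third, let $0<\lambda<d$ and $Y\in\fs_{-\lambda}$. Then $g(Y,E)=0$ by \eqref{r2}, and
$[X,E]=0$ by the maximality of $d$. Therefore
\begin{equation}\label{r3}
g([X,Y],E)=X\cdot g(Y,E)=0 .
\end{equation}
By lemma~\ref{l2} these brackets $[X,Y]$ span $\fs_0$, so \eqref{r2} holds for
$\lambda=0$ as well. Since $E\in\fs_d$ was arbitrary, we obtain
\begin{equation}\label{r4}
g(\fs_\mu,\fs_d)=0\quad\text{for }\mu\ne-d,\qquad
g(\fs_\mu,\fs_{-d})=0\quad\text{for }\mu\ne d,
\end{equation}
where the second relation is the complex conjugate of the first.

Fourth, let $Y\in\fs_{-d}$ and $\lambda\ne0$. Then $[X,E]\in\fs_{\lambda+d}$ and
$[X,Y]\in\fs_{\lambda-d}$, so \eqref{r4} gives
$$
X\cdot g(E,Y)=g([X,E],Y)+g(E,[X,Y])=0 .
$$
Thus the function $g(E,Y)$ is annihilated by $\fp$, and hence by $\fp+[\fp,\fp]=\fs$.
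The other summands of \eqref{dec} annihilate it because they commute with $E$ and $Y$.
So it is constant. Together with \eqref{r4}, this shows that $g(E,Y)$ is constant for
every $Y\in\fs$, and part 2) of lemma~\ref{l1} applies.
\end{proof}

\section{The Hermitian case}\label{s5}

\begin{prop}\label{p2}
Let $\fg_1$ be $su(2)$, $e_6$ or $e_7$. If $Z=Z_0+Z_1$ has constant length and
$Z_1\ne0$, then all fields in $\fg_1$ have constant length.
\end{prop}

\begin{proof}
Let $c$ be the constant $g(Z,Z)$. For $X\in\fg_1$ put
$$
F(X)=\int_M\bigl(g(Z_0+X,Z_0+X)-c\bigr)^2\,d\vol .
$$
This is a polynomial of degree at most four. It is $\Ad(G)$-invariant by \eqref{inv},
since $G$ fixes $Z_0$ and preserves the volume. As $F(Z_1)=0$, lemma~\ref{l3} gives
$F(X)=F(-X)=0$ whenever $|X|=|Z_1|$. For such $X$ we thus have
$g(Z_0\pm X,Z_0\pm X)=c$ on $M$. Adding these two equalities, we find
$g(X,X)=c-g(Z_0,Z_0)$, which is constant. Every element of $\fg_1$ is a multiple of
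such an $X$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t2}]
Suppose that some field in $\fg_1$ has nonconstant length. By proposition~\ref{p1},
the only eigenvalues of $\ad Z_1$ on $\fs$ are $0$ and $\pm\ii d$. By
proposition~\ref{p2}, $\fg_1$ is neither $e_6$ nor $e_7$. What is left is the usual
enumeration of Hermitian pairs.

Choose a Cartan subalgebra $\ft\ni Z_1$ and simple roots $\pi_1,\dots,\pi_r$ with
$\langle\pi_i,Z_1\rangle\ge0$. The inner product of $Z_1$ with any positive root is
$0$ or $d$. This applies to the simple roots and to the highest root $\sum m_i\pi_i$,
in which all $m_i\ge1$. Hence exactly one simple root $\pi_j$ is not orthogonal to
$Z_1$, and $m_j=1$. The remaining ones are the simple roots of $\fk$. The center of
$\fk$ is their orthogonal complement in $\ft$, which is $\mathbb{R}Z_1$.

Outside $e_6$ and $e_7$, the simple roots with $m_j=1$ are the following, in the
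numbering of \cite[plates I--IX]{Bou}.
\begin{center}
\begin{tabular}{l|l|l}
type of $\fg_1$ & root $\pi_j$ & pair $(\fg_1,\fk)$\\ \hline
$A_r$, $r\ge1$ & any & 1), $\{p,q\}=\{j,\,r+1-j\}$\\
$B_r$, $r\ge3$ & $\pi_1$ & 3), $p=2r-1$\\
$C_r$, $r\ge2$ & $\pi_r$ & 4), $n=r$\\
$D_4$ & $\pi_1,\pi_3,\pi_4$ & 3), $p=6$ (by triality)\\
$D_r$, $r\ge5$ & $\pi_1$ & 3), $p=2r-2$\\
$D_r$, $r\ge5$ & $\pi_{r-1},\pi_r$ & 2), $n=r$
\end{tabular}
\end{center}
This is the list in the theorem.
\end{proof}

\begin{proof}[Proof of corollary \ref{c1}]
The only pair in the list with abelian $\fk$ is $(su(2),\mathbb{R})$, and
proposition~\ref{p2} covers it.
\end{proof}

\begin{proof}[Proof of theorem \ref{t3}]
The deduction is close to that in \cite{N2015}. Each $Z_i$, $i\ge1$, is regular in
$\fg_i$ and hence nonzero. Theorem~\ref{t1} gives 1) and shows that every $Z_0+Z_i$ has
constant length. By corollary~\ref{c1}, all fields in each $\fg_i$ have constant
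length. Together with 1), this gives 3).

The fields $Z_0$, $Z_i$ and $Z_0+Z_i$ have constant length, so $g(Z_0,Z_i)$ is
constant. Differentiating along $U\in\fg_i$ with $[U,Z_i]\ne0$, we get
$g(Z_0,[U,Z_i])=0$. Now 2) follows from part 1) of lemma~\ref{l1}.

Let $M=G/H$ be simply connected, and let $G'$ be the compact connected normal subgroup
of $G$ with Lie algebra $\fg'$. The bundle $M\to G/G'H$ has connected fibers, so its
base is simply connected. This base is a torus, hence a point. Thus $G'$ is transitive,
and 2) yields $Z_0=0$.

By 3), a nonzero field in $\fg'$ has no zeros. So an orbit map
$G_1\times\cdots\times G_k\to M$ is a covering, and therefore a diffeomorphism. The
pull-back of $g$ is left-invariant, and at the identity it is given by the constants
$g(X,Y)$, $X,Y\in\fg'$. This inner product is $\ad(\fg')$-invariant by \eqref{der},
and the ideals $\fg_i$ are orthogonal by 1). The metric is thus a product of
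bi-invariant metrics.
\end{proof}

\section{Remaining questions}\label{s6}

Theorem~\ref{t2} restricts the field $Z$, but it does not describe the isotropy group
or the metric. Problems 1 and 2 of \cite{N2015} ask for such a description when $G$ is
simple and when $M$ is a geodesic orbit space. The present argument does not settle
them. Example~\ref{ex2} and the metrics in \cite{XD,Ng} show that an answer to the
first problem must include left-invariant metrics that are not bi-invariant.

\end{document}
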